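\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\OP}{\mathrm{OP}}
\newcommand{\Sym}{\mathrm{Sym}}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Vol}{Vol}
\title{Spectral triples of arbitrary foliations\\ and the growth of holonomy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\setcounter{section}{-1}

\section{Introduction}
Noncommutative geometry replaces the leaf space of a closed foliated manifold $(M,\cF)$ by the algebra $\cA=C_c^\infty(G)$ of the holonomy groupoid, and a geometry on the leaf space by a spectral triple $(\cA,\cH,D)$. Kordyukov \cite{Ko} obtained such triples from transversally elliptic operators with holonomy invariant symbol. As he observes, this confines the construction to Riemannian foliations and their Finsler analogues. For a general foliation, Connes and Moscovici \cite{CM} obtain a triple after lifting $\cF$ to the bundle of transverse metrics, which changes the leaf space and the algebra.

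We ask which spectral geometries the leaf space itself carries. We show that it always carries one, and that the growth of the linear holonomy decides how good it can be. All foliations are smooth and transversally oriented, of codimension $q$. Precise definitions of the terms below are in Section~\ref{prelim}.

A transversal disc gives a copy of $C_c^\infty(\R^q)$ in $\cA$. We call a triple \emph{fundamental} if $D$ has nonzero index on the Bott class of this disc, as the transverse signature operator does. When $D$ has compact resolvent, $N_D(\lambda)$ denotes the number of eigenvalues of $|D|$ not exceeding $\lambda$.

\begin{theorem}\label{T1}
For every closed foliated manifold, $C_c^\infty(G)$ has a regular fundamental spectral triple with compact resolvent and
$$N_D(\lambda)\le e^{C\lambda},\qquad \lambda\ge1 .$$
In particular, $\mathrm{Tr}\,e^{-tD^2}<\infty$ for all $t>0$.
\end{theorem}

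The exponential bound cannot be improved in general (Example~\ref{pingpong}). Our second result determines when there is a finite-dimensional triple with the analytic features of those in \cite{Ko,CM}. We call a triple \emph{hypoelliptic} if the vectors which are smooth for $D$ are smooth in the transverse direction. Let
$$\Lambda(\ell)=\sup\{\|dh_\gamma\| : \gamma \text{ is a leafwise path of length}\le\ell\},$$
where $dh_\gamma$ is the linear holonomy.

\begin{theorem}\label{T2}
The following conditions are equivalent:
\begin{enumerate}
\item $\Lambda$ grows at most polynomially;
\item $C_c^\infty(G)$ has a regular hypoelliptic spectral triple;
\item $C_c^\infty(G)$ has a regular hypoelliptic fundamental spectral triple with compact resolvent and $N_D(\lambda)=O(\lambda^C)$ for some $C$.
\end{enumerate}
\end{theorem}

No invariant metric, splitting or flag is assumed here, and none need exist.

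\begin{example}
Suspend the twist $(\theta,z)\mapsto(\theta+z,z)$ of $S^2$, written in cylindrical coordinates. Then $\Lambda$ grows linearly, so the foliation is not Riemannian. Since $S^2$ has no line field, there is no triangular structure in the sense of \cite{CM} either. Theorem~\ref{T2} nevertheless provides a finite-dimensional geometry.
\end{example}

The third result is a converse to the construction of \cite{Ko}. It shows that the dimension can equal the codimension only in the presence of an invariant metric. Here $\cH$ and $D$ are arbitrary, and neither regularity nor a first order condition is assumed. The \emph{Weyl bound} says that a transversal ball of radius $r$ has spectral volume $O(r^q)$. We write $\mu_j$ for singular values.

\begin{theorem}\label{T3}
(1) Suppose that $C_c^\infty(G)$ has a fundamental spectral triple with $\mu_j(a(D-i)^{-1})=O(j^{-1/q})$ for all $a$. Then the supremum of $\|dh_\gamma\|$ over all leafwise paths starting at $x$ is an integrable function of $x\in M$, and $\cF$ has a holonomy invariant measurable transverse Riemannian metric.

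(2) There is a fundamental spectral triple obeying the Weyl bound if and only if $\Lambda$ is bounded, that is, if and only if $\cF$ has a holonomy invariant Borel transverse metric uniformly equivalent to a smooth one.
\end{theorem}

The closest precedent of Theorem~\ref{T1} is the work of Hilsum and Skandalis \cite{HS}. Following Connes \cite{Co86}, they defined a transverse fundamental class in $K$-homology for a general foliation, as a Kasparov product. We know of no earlier summability bound in this generality. In codimension one there are finitely summable \emph{twisted} triples \cite{CM3}, whereas an ordinary finitely summable triple forces the existence of a trace \cite{Co89}.

For crossed products, spectral triples were built from equicontinuous actions in \cite{BMR}, and higher order triples from actions of polynomial growth by Fries, Goffeng and Masters \cite{FGM}; see also \cite{DGL}. The constructions of \cite{BMR,FGM} use a group with a proper weight and represent the product with the class of that weight. Theorem~\ref{T2} uses no group and puts no condition on the leaves. Finally, Liu \cite{Liu} showed that a transversally elliptic basic \emph{differential} operator exists only on a Riemannian foliation. In Theorem~\ref{T3} there is no symbol from which to read off the metric.

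The proofs of existence rest on a symbol over the bundle of transverse metrics which is invariant under holonomy up to an error $1/t$. We treat $t$ as one more coordinate and quantize with a Planck constant depending on $t$. The summability is then governed by the volume of phase space needed to reach accuracy $1/t$. This volume is always at most exponential, and it is polynomial when $\Lambda$ is.

Several ingredients are borrowed. The bundle of metrics and its anisotropic rescaling come from \cite{Co86,HS}, and the radial vector field on the fibres from Kasparov \cite{Ka}. The passage from an asymptotic family to a Fredholm module has counterparts in \cite{CH,DWW}. Unbounded operators were obtained from filtrations by Connes \cite{Co89,Co94} and Voiculescu \cite{Vo}. The use of an index to force small eigenvalues goes back to Vafa and Witten \cite{VW}; see also \cite{Mo}.

\medskip
Contents:

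1. Calculus on the bundle of transverse metrics

\quad 1.1. Preliminaries

\quad 1.2. Reduction to a transversal

\quad 1.3. Symbols of type $(K,h)$

\quad 1.4. Almost invariant symbols

2. Transverse operators

\quad 2.1. The Fredholm module

\quad 2.2. Unbounded lift in the general case

\quad 2.3. Unbounded lift in the polynomial case

\quad 2.4. A lower bound for the spectral volume

3. Spectral triples of foliations

\quad 3.1. Proofs of the main theorems

\quad 3.2. Geometric examples

\quad 3.3. Concluding remarks

\section{Calculus on the bundle of transverse metrics}
\subsection{Preliminaries}\label{prelim}
The manifold $M$ is closed, connected and Riemannian, $\dim\cF=p\ge1$ and $q\ge1$. Elements of $\cA$ take values in leafwise half-densities. If $G$ is not Hausdorff, they are finite sums of sections compactly supported in charts \cite{Co94}. Constants $C$, $C_\alpha$ may change from line to line.

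A \textbf{spectral triple} consists of a $*$-representation of $\cA$ by bounded operators on $\cH$ and a self-adjoint operator $D$ such that every $a\in\cA$ preserves $\Dom D$, $[D,a]$ is bounded and $a(D-i)^{-1}$ is compact. Triples are graded for even $q$ and ungraded for odd $q$.

For a self-adjoint $W\ge1$, let $\OP^0(W)$ be the algebra of bounded operators in the domain of all powers of $\delta=[W,\cdot\,]$, and let $\OP^{-k}=W^{-k}\OP^0=\OP^0W^{-k}$. The algebra $\OP^0$ is stable under holomorphic functional calculus, and $\OP^{-k}\OP^{-l}\subset\OP^{-k-l}$ \cite[Appendix B]{CM}. A triple is \textbf{regular} if $a$ and $[D,a]$ lie in $\OP^0(1+|D|)$ for all $a\in\cA$. We put $\cH^\infty=\bigcap_k\Dom|D|^k$.

A \textbf{box} is a foliated chart $U\cong I^p\times I^q$, $I=(-1,1)$, compatible with the transverse orientation, together with a function $\varphi\in C_c^\infty(I^p)$ of $L^2$ norm one. The coordinates are $(x,y)$. Let $\gamma$ be a holonomy map from an open part of the transversal of $(U,\varphi)$ to the transversal of $(U',\varphi')$. For $f\in C_c^\infty(\Dom\gamma)$, the kernel $f(y)\varphi(x)\overline{\varphi'(x')}$ defines an element $a(f,\gamma)\in\cA$. For composable maps,
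$$a(f,\gamma)\,a(f',\gamma')=a(f\cdot(f'\circ\gamma),\gamma'\gamma),\qquad a(f,\gamma)^*=a(\bar f\circ\gamma^{-1},\gamma^{-1}).$$
Write $f_U=a(f,\mathrm{id})$. In any triple, $f\mapsto f_U$ extends to a representation of $C_0(I^q)$, and then of the bounded Borel functions. In particular $\|a(f,\gamma)\|\le\sup|f|$.

\begin{definition}\label{def}
(1) The \textbf{degree} of a triple is the index pairing of $D$ with the Bott class of $C_0(I^q)$, represented by $f\mapsto f_U$. The triple is \textbf{fundamental} if its degree is nonzero.

(2) The triple is \textbf{hypoelliptic} if, for each box, the measures $f\mapsto(f_U\psi,\psi')$ with $\psi,\psi'\in\cH^\infty$ have smooth densities on $I^q$, and these densities have no common zero.

(3) Put $\Vol_D(f)=\limsup_j\, j\,\mu_j(f_U(D-i)^{-1})^q$. The triple obeys the \textbf{Weyl bound} if, locally on the transversal of each box, there is $C$ such that $\Vol_D(f)\le Cr^q$ whenever $|f|\le1$ and $f$ is supported in a ball of radius $r$.
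\end{definition}

Condition (2) is a weak form of the absolute continuity and finiteness axioms for commutative triples.

Call two representations $\pi,\pi'$ of $C_c^\infty(B)$, $B$ a ball, \emph{conjugate} if the algebra of the triple contains an element $v$ with
\begin{equation}\label{conj}
v\pi(f)=\pi'(f)v,\qquad v^*v\,\pi(f)=\pi(f),\qquad vv^*\pi'(f)=\pi'(f).
\end{equation}
Conjugate representations have the same degree. Their spectral volumes are comparable, because $v(D-i)^{-1}=(D-i)^{-1}(v+[D,v](D-i)^{-1})$. For a regular triple they give the same set of measures in (2), because $v$ and $v^*$ preserve $\cH^\infty$.

The elements $a(\chi,\gamma)$ provide such conjugacies near any two plaques of one leaf. Hence the degree is locally constant on $M$, and so does not depend on the box. Moreover, it suffices to verify (3), and (2) for a regular triple, near one plaque of each leaf.

\subsection{Reduction to a transversal}\label{red}
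Fix a finite regular foliated atlas $\{U_i\}$, one function $\varphi$, and real functions $\varrho_i\in C_c^\infty(U_i)$ with $\sum\varrho_i^2=1$. Embed the disjoint union $T$ of the transversals in the torus $\T^q$ as a union of cubes, preserving orientation. Let $T_0\subset T$ be the union of the projections of the sets $\supp\varrho_i$.

Let $S=S^{-1}$ be the set of transition maps of the atlas. For the transition $s$ from $U_i$ to $U_l$, the projection $Z_s$ of $\supp\varrho_i\cap\supp\varrho_l$ is compact in $\Dom s$. Choose $\chi_s\in C_c^\infty(\Dom s)$ with $0\le\chi_s\le1$, $\chi_s=1$ near $Z_s$, and $\chi_{s^{-1}}=\chi_s\circ s^{-1}$. A word in $S$ is \emph{admissible} at $y$ if, starting from $y$, each letter $s$ is applied at a point of $Z_s$.

By subdivision of paths, the holonomy between points of $T_0$ along a path of length $\ell$ is an admissible word of length at most $C(1+\ell)$. Conversely, a word of length $n$ whose letters are applied within fixed compact subsets of their domains is the holonomy of a path of length at most $Cn$.

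Below, $\cH_0$ will be a Hilbert space of sections on which functions on $\T^q$ act by multiplication, and $s$ acts by an isometric pull-back $U_s$ depending only on germs. We allow an additional finite-dimensional summand on which all these operators vanish. Put $a_s=\chi_sU_s$ and
$$\cG=\{a_s: s\in S\}\cup\{e^{\pm iy_1},\dots,e^{\pm iy_q}\}.$$
This is a finite set of contractions, closed under adjoints. For a word $w$, let $a_w$ be the corresponding product of the $a_s$.

The convolution algebra of the pull-back of $G$ to $\bigsqcup U_i$ contains the $*$-algebra $\cA'$ spanned by the kernels $k(x,x',y)a_w$, $k\in C_c^\infty(I^p\times I^p\times T)$. With $I^p\subset\T^p$, it acts on $\cH=\cH_0\otimes L^2(\T^p)$. The formula $J(k)_{il}=\varrho_ik\varrho_l$ defines a $*$-homomorphism $J:\cA\to\cA'$. Its image lies in $\cA'$ because the germs which occur are admissible words. We let $\cA$ act on $\cH$ through $J$. The terms of Definition~\ref{def} apply to operators on $\cH_0$ as well, with multiplication by $f$ in place of $f_U$.

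\begin{lemma}\label{transfer}
Let $D_0$ be self-adjoint on $\cH_0$, with compact resolvent and with $[D_0,u]$ bounded for $u\in\cG$.

(1) $(\cA,\cH,D_0\otimes1)$ is a spectral triple with the same degree as $D_0$. It obeys the Weyl bound if $D_0$ does.

(2) Suppose that $D_0=FW$, where $F=F^*=F^{-1}$ commutes with $W\ge1$, and that $u,[D_0,u]\in\OP^0(W)$ for $u\in\cG$. Then
$$D=(F\otimes1)(W\otimes1+1\otimes\Delta_{\T^p}^{1/2})$$
defines a regular triple of the same degree, with $N_D(\lambda)\le C\lambda^pN_W(\lambda)$. It is hypoelliptic if $D_0$ is.
\end{lemma}

\begin{proof}
By Fourier expansion, an element of $\cA'$ is a series with rapidly decreasing coefficients in operators $b\otimes E_{mm'}$. Here $b=e^{i\nu\cdot y}a_w$, finitely many words occur, and $E_{mm'}$ are the matrix units of the Fourier basis. By the Leibniz rule, $\|[D_0,b]\|$ grows polynomially in $\nu$. In case (2) so do the norms of $\delta^k(b)$ and $\delta^k([D_0,b])$, and
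\begin{align*}
[|D|,b\otimes E_{mm'}]&=(\delta(b)+(|m|-|m'|)b)\otimes E_{mm'},\\
[D,b\otimes E_{mm'}]&=([D_0,b]+|m|Fb-|m'|bF)\otimes E_{mm'}.
\end{align*}
So we obtain a spectral triple over $\cA'$, which is regular in case (2). The estimate of $N_D$ is immediate.

Let $U=U_i$, and let $\chi$ be real, supported in the projection of $\{\varrho_i\ne0\}$ and equal to $1$ on a ball $B$. Let $v\in\cA'$ have entries $v_{il}=\chi_U\varrho_l$ in row $i$ and zeros elsewhere. Then (\ref{conj}) holds for $\pi(f)=J(f_U)$ and $\pi'(f)=f\otimes P_\varphi$, where $P_\varphi$ is the projection on $\varphi$. Every leaf passes through such a ball. This gives the remaining assertions.
\end{proof}

\subsection{Symbols of type $(K,h)$}
Let $\Sym$ be the Euclidean space of real symmetric $q\times q$ matrices and $X\subset\Sym$ the open cone of positive definite ones. The distance $d(g,g')=|\log(g^{-1/2}g'g^{-1/2})|$ on $X$ is invariant under congruences, and \cite[Theorem 6.1.4]{Bh}
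\begin{equation}\label{emi}
|\log g-\log g'|\le d(g,g').
\end{equation}
Put $Y=\T^q\times X\times\R$, with linear coordinates $z=(y,g,t)$, dual coordinates $\zeta=(\eta,\xi,\tau)$ and Lebesgue measure. An orientation preserving local diffeomorphism $s$ of $\T^q$, with $B=ds(y)$, lifts to
$$\hat s(y,g,t)=(s(y),s\cdot g,t),\qquad s\cdot g=B^{-T}gB^{-1}.$$
We also write $\hat s$ for the induced map of $T^*Y$. The matrix
$$k_s=(s\cdot g)^{1/2}Bg^{-1/2}=(s\cdot g)^{-1/2}B^{-T}g^{1/2}$$
is a cocycle with values in $SO(q)$.

The group $SO(q)$ acts on $V=\R^q\oplus\Sym\oplus\Sym\oplus\R$ and on $V\oplus\R e$, where $e$ is an invariant unit vector. For even $q$, let $\Sigma_0$ be $\bigwedge\mathbb C^q$ with the signature grading. For odd $q$, let it be the $+1$ eigenspace of the Hodge involution. Then
$$\Sigma=\Sigma_0\otimes{\textstyle\bigwedge}\big((\Sym\oplus\R)\otimes\mathbb C\big)$$
carries the usual $SO(q)$-equivariant Clifford action $c$ of $V\oplus\R e$, with $c(v)=c(v)^*$ and $c(v)^2=|v|^2$. As a Clifford module, graded for even $q$, it is the sum of $2^{[q/2]}$ copies of one irreducible module. On $L^2(Y,\Sigma)$ put
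$$U_s\psi=|\det d\hat s|^{1/2}\,k_s^{-1}\,\psi\circ\hat s .$$
For a symbol $a:T^*Y\to\mathrm{End}\,\Sigma$, put $s^*a=k_s^{-1}(a\circ\hat s)k_s$.

Let $\kappa(z,z')=\kappa_0((1+\mathrm{tr}\,g^{-1})|z-z'|)$, where $\kappa_0$ is smooth, equals $1$ near $0$ and vanishes on $[1/4,\infty)$. Let $\check a(z,\cdot)$ be the inverse Fourier transform of $a(z,\cdot)$. We define $\Op(a)$ by the kernel
$$\tfrac12\big(\kappa(z,z')\check a(z,z-z')+\kappa(z',z)\check a(z',z-z')\big).$$
Thus $\Op(a)^*=\Op(a^*)$. On the support of the kernel, $|t-t'|\le1/4$ and $g/2\le g'\le2g$.

\begin{definition}
Let $Y_K=\{z: |t|,\|g\|,\|g^{-1}\|\le K\}$. A family of symbols, each given with numbers $K\ge2$ and $h>0$, is of \textbf{type $(K,h)$} if $a(z,\zeta)=a^0(z,h\zeta)$, where
$$\supp a^0\subset Y_{CK}\times\{|\zeta|\le CK\},\qquad|\partial^\alpha a^0|\le C_\alpha K^{|\alpha|}.$$
A family of sections $\psi$ is \textbf{$K$-tame} if $\supp\psi\subset Y_K$ and $|\partial^\alpha\psi|\le C_\alpha K^{|\alpha|+1}$. All constants are uniform in the family.
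\end{definition}

\begin{lemma}\label{calc}
There is $A_0$, depending only on $q$, such that the following holds for symbols $a,b$ of type $(K,h)$ with $h\le K^{-A_0}$. Errors are measured in the operator norm or the $L^2$ norm.
\begin{enumerate}
\item $\|\Op(a)\|\le C\sup|a|+O(h^{1/4})$ and $\Op(a)\Op(b)=\Op(ab)+O(h^{1/4})$. The Hilbert--Schmidt norm $\|\Op(a)\|_2$ is $O(h^{-C})$.
\item $[\Op(a),f]=O(h^{1/4})$ for $f\in C^\infty(\T^q)$, and
$$\|[\Op(a),a_s]\|\le C\sup|\chi_s(s^*a-a)|+O(h^{1/4}).$$
\item If $a,b$ are scalar, and $b=1$ on $\supp a$ and on $\supp(\chi_ss^*a)$ for all $s\in S$, then $(1-\Op(b))\,u\Op(a)=O(h^\infty)$ for $u\in\cG\cup\{1\}$.
\item If $\psi$ is $K$-tame and $b=1$ on $\supp\psi\times\{|h\zeta|\le1/K\}$, then $(1-\Op(b))\psi=O(h^\infty)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Pass to the coordinates $(y,g/K,t/K)$ and use $H=h/K^2$ as the semiclassical parameter. The symbols now have support in a fixed compact set and derivatives $O(K^{3|\alpha|})$. Since $\hat s$ is linear in $g$ and fixes $t$, it commutes with this rescaling. So it remains a fixed diffeomorphism, defined for all $g\in\Sym$.

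By the support property of the kernels, $k_s$ may be cut off to a set $Y_{CK}$. It then has derivatives $O(K^{C|\alpha|})$ with $C=C(q)$, by the Cauchy estimates for $g^{\pm1/2}$. Take $A_0$ so large that all these bounds are $O(H^{-|\alpha|/4})$. Then $a$, $b$, the truncated $k_s$ and $\psi/K$ are bounded in the semiclassical class $S_{1/4}$. The factor $\kappa$ equals $1$ within distance $K^{-2}/C$ of the diagonal, so it changes the operators by $O(H^\infty)$.

We now use the standard properties of $S_{1/4}$ \cite[Chapters 4 and 9]{Zw}, \cite[Section 3.1]{DG}. The operator norm is at most $C\sum_{|\alpha|\le C}H^{|\alpha|/2}\sup|\partial^\alpha a|$. Products, adjoints and conjugates by a fixed diffeomorphism have complete expansions with the expected leading term. Each further term gains $H^{1/2}$ and is a differential expression in the given symbols.

This gives (1) and (2), the Hilbert--Schmidt bound being Plancherel's formula. In (3) every term of the expansion vanishes. So does every term in (4), where the terms are products of derivatives of $\psi$ and of $1-b$ at $\zeta=0$.
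\end{proof}

\subsection{Almost invariant symbols}
A norm on $\R^q$ with unit ball $\Omega$ determines $g\in X$ by
\begin{equation}\label{BL}
g^{-1}=\frac1{\mathrm{vol}\,\Omega}\int_\Omega vv^T\,dv .
\end{equation}
Up to a constant this is the Binet--Legendre metric \cite{MT}. The construction is $GL(q)$-equivariant. If the ratio of two norms lies in $[e^{-\varepsilon},e^{\varepsilon}]$, the ratio of the two quadratic forms lies in $[e^{-(2q+2)\varepsilon},e^{(2q+2)\varepsilon}]$.

\begin{lemma}\label{metrics}
Suppose that $\Lambda$ grows polynomially. There are $\bar g_t(y)\in X$, smooth in $(t,y)\in[1,\infty)\times\T^q$, such that
$$\|\bar g_t^{\pm1}\|\le Ct^C,\qquad|\partial^\alpha_{t,y}\bar g_t|\le C_\alpha t^{C(|\alpha|+1)},$$
and $d(s\cdot\bar g_t(y),\bar g_t(sy))\le C/t$ for $s\in S$ and $y\in\supp\chi_s$.
\end{lemma}

\begin{proof}
Choose $\theta_s\in C_c^\infty(\Dom s)$ with values in $[0,1]$ and equal to $1$ on $\supp\chi_s$. For a word $w$, let $\theta_w(y)$ be the product of the values of the $\theta_s$ along the orbit of $y$, and zero if $w$ is not defined at $y$. For the empty word, $\theta_w=1$. For an integer $n\ge1$ put
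$$\|v\|_{n,y}=\sup_w e^{-|w|/n}\,\theta_w(y)\,|dw(y)v| .$$
On $\supp\theta_w$, all subwords have derivatives bounded by $C(1+|w|)^C$. By the chain rule, a bound of the same form holds for $d\theta_w$ and for the second derivatives of $w$. Hence $|v|\le\|v\|_{n,y}\le Cn^C|v|$, and $\|v\|_{n,y}$ is Lipschitz in $y$ with constant $Cn^C|v|$.

Let $y\in\supp\chi_s$. Adding the letter $s$ or $s^{-1}$ to a word shows that the ratio of $\|ds(y)v\|_{n,sy}$ to $\|v\|_{n,y}$ lies in $[e^{-1/n},e^{1/n}]$. So the metrics $g_n$ given by (\ref{BL}) have polynomial bounds and polynomial Lipschitz constants, and
$$e^{-C/n}g_n(sy)\le s\cdot g_n(y)\le e^{C/n}g_n(sy).$$
Mollification at scale $n^{-C}$, with $C$ large, moves $g_n$ by $O(1/n)$ in $X$. Finally, interpolate between consecutive integers by smooth convex combinations. Both operations preserve inequalities of the displayed form.
\end{proof}

Let $n,R\ge1$, $K\ge2n$ and $\bar g:\T^q\to X$ satisfy
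\begin{equation}\label{data}
\begin{gathered}
d(s\cdot\bar g(y),\bar g(sy))\le CR/n\ \text{ on }\supp\chi_s,\qquad|\partial^\alpha\bar g|\le C_\alpha K^{|\alpha|+1},\\
\|g^{\pm1}\|\le K\ \text{ whenever }d(g,\bar g(y))\le5R .
\end{gathered}
\end{equation}
For $h>0$ define $\Phi:T^*Y\to V$ by
\begin{equation}\label{Phi}
\Phi=\Big(hK^{-3}g^{-1/2}\eta,\ \ h\,g^{1/2}\xi g^{1/2},\ \ R^{-1}\log(g^{-1/2}\bar g(y)g^{-1/2}),\ \ h\tau\Big).
\end{equation}
On $\{|\Phi|\le5\}$ we have $\|g^{\pm1}\|\le K$ and $|h\zeta|\le CK^4$. The derivatives of $\Phi$ in $(z,h\zeta)$ are $O(K^{C|\alpha|})$ there. So a smooth function of $(\Phi,t)$ supported in $\{|\Phi|\le5,\ |t|\le CK\}$, with derivatives $O(K^{|\alpha|})$, is a symbol of type $(K^{C_0},h)$. Here $C_0\ge2$ depends only on $q$.

\begin{lemma}\label{inv}
Over $\supp\chi_s$ we have $|\Phi\circ\hat s-k_s\Phi|\le C/n$ at every point where $|\Phi|\le5$ or $|\Phi\circ\hat s|\le5$.
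\end{lemma}

\begin{proof}
Replacing $s$ by $s^{-1}$ if necessary, we may assume $|\Phi|\le5$. The map $\hat s$ acts on covectors by
$$\xi'=B\xi B^T,\qquad\tau'=\tau,\qquad\eta'=B^{-T}(\eta+r),\quad r_l=2\,\mathrm{tr}(\xi gB^{-1}\partial_lB).$$
Hence the second and fourth components of $\Phi$ are exactly equivariant. So is the first, apart from the term $r$. We have $|r|\le C|\xi g|\le CK/h$ and $\|(s\cdot g)^{-1/2}\|\le CK^{1/2}$, so this term contributes $O(K^{-3/2})$.

Put $g'=s\cdot g$. The third components of $\Phi\circ\hat s$ and of $k_s\Phi$ are $R^{-1}\log(g'^{-1/2}mg'^{-1/2})$ with $m=\bar g(sy)$ and $m=s\cdot\bar g(y)$ respectively. By (\ref{emi}) and (\ref{data}) they differ by $O(1/n)$.
\end{proof}

\section{Transverse operators}
\subsection{The Fredholm module}\label{module}
We now let the data of (\ref{Phi}) depend on the coordinate $t\ge1$. Put $n=t$ and make one of two choices.
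\begin{itemize}
\item \emph{General case:} $\bar g=1$, $R=t$, $K_t=e^{5t}$.
\item \emph{Polynomial case:} $\bar g=\bar g_t$ from Lemma~\ref{metrics}, $R=1$, $K_t=(2t)^C$ with $C$ large.
\end{itemize}
In both cases (\ref{data}) holds. Put $h_t=K_t^{-A}$ with $A=C_0A_0+4$.

Let $\nu$ be a smooth $O(V)$-equivariant map from $V$ to the unit sphere of $V\oplus\R e$ such that $\nu(v)=e$ for $|v|\ge1$. We require that $\nu$ take the value $-e$ only at $0$, and be a local diffeomorphism there. Let $\vartheta(t)$ be smooth, equal to $0$ for $t\le2$ and to $1$ for $t\ge3$, with $\vartheta'>0$ in between. Define
$$a=\vartheta(t)\,c(\nu(\Phi)-e),\qquad\sigma=c(e)+a,\qquad F_0=c(e)+\Op(a).$$
Thus $\sigma=c(e)$ outside a horn which widens as $t\to\infty$, and $\sigma^2=1$ outside the compact set $\{2\le t\le3,\ |\Phi|\le1\}$.

\begin{proposition}\label{est}
The operator $F_0$ is bounded and self-adjoint, and odd if $q$ is even. Let $Q$ be $F_0^2-1$ or $[F_0,u]$ with $u\in\cG$. Then, for $j\ge1$,
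$$\|1_{t\ge j}\,Q\|+\|Q\,1_{t\ge j}\|\le C/j,\qquad\|1_{t\le j}\,Q\|_2\le K_j^C .$$
In particular $Q$ is compact, and in the general case $\mu_j(Q)=O(1/\log j)$.
\end{proposition}

\begin{proof}
The operators $Q$ move supports by at most $1/2$ in $t$, and $1_{t\le1}Q=0$, since $c(e)$ commutes with $\cG$. To estimate $1_{[j,j+1]}(t)Q$ we may therefore replace $a$ by $\Psi_j(t)a$, where $\Psi_j=1$ on $[j-1,j+2]$ and $\supp\Psi_j\subset[j-2,j+3]$.

On this interval the ratios $K_t/K_j$ and $h_t/h_j$ and their reciprocals are bounded with all derivatives. So $\Psi_ja$ is of type $(K_j^{C_0},h_j)$. Lemma~\ref{inv} gives $|\chi_s(s^*a-a)|\le C/t$. Also $\sigma^2=1$ for $t\ge3$, and $h_j^{1/4}\le1/j$. By Lemma~\ref{calc},
$$\|1_{[j,j+1]}F_0\|\le C,\qquad\|1_{[j,j+1]}Q\|\le C/j,\qquad\|1_{[j,j+1]}Q\|_2\le K_j^C .$$
Only neighbouring intervals interact, so the stated estimates follow. Finally $\mu_N(Q)\le C/j+K_j^CN^{-1/2}$ for all $j$ and $N$. In the general case take $j$ to be a small multiple of $\log N$.
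\end{proof}

\begin{proposition}\label{degree}
The degree of $F_0$ is $\pm2^{[q/2]}$.
\end{proposition}

\begin{proof}
Let $\mathcal C$ be the $C^*$-algebra of the tangent groupoid of $Y$. It is a continuous field over $[0,1]$ with fibre $C_0(T^*Y)$ at $0$ and the compact operators on $L^2(Y)$ elsewhere. The induced map $K^0(T^*Y)\to\mathbb Z$ is the analytic index \cite[II.5]{Co94}. It sends the Bott class of a small ball in $T^*Y$ to $\pm1$ \cite{AS}.

For $0<\hbar\le1$ let $F(\hbar)=c(e)+\Op(a(z,\hbar\zeta))$, and let $F(0)=\sigma$. This amounts to replacing $h_t$ by $\hbar h_t$, so the operator norm estimates of Proposition~\ref{est} are uniform in $\hbar$. If $a$ is cut off to a bounded interval of $t$, it has compact support and its quantizations form an element of $\mathcal C\otimes\mathrm{End}\,\Sigma$. It follows that $F(\cdot)$ is a multiplier of this algebra, and that $F(\cdot)^2-1$ and $[F(\cdot),f]$ belong to it for $f\in C(\T^q)$.

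Thus $F(\cdot)$ defines a Kasparov $(C(\T^q),\mathcal C)$-module. Evaluating at $0$ and $1$, we see that the degree of $F_0$ is the analytic index of the product of $[\sigma]$ with the Bott class of a ball in $\T^q$.

Now $\sigma$ is Clifford multiplication by $(1-\vartheta)e+\vartheta\,\nu(\Phi)$. This vector vanishes exactly where $\Phi=0$ and $\vartheta=1/2$. That is one nondegenerate zero in each fibre of $T^*Y\to\T^q$. So the product is $\pm2^{[q/2]}$ times the Bott class of a ball in $T^*Y$.
\end{proof}

Since $F_0^2-1$ is compact, $\ker F_0$ has finite dimension and $0$ is not an accumulation point of the spectrum. Let $\cH_0$ be the sum of $L^2(Y,\Sigma)$ and a second copy of $\ker F_0$, with the opposite grading. Let $F$ be $\mathrm{sign}\,F_0$ on $(\ker F_0)^\perp$, and let it exchange the two copies of the kernel. Then $F=F^*=F^{-1}$ has the same degree as $F_0$, and
\begin{equation}\label{sign}
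\mathrm{sign}\,F_0-F_0=(1-F_0^2)\,(1+|F_0|)^{-1}\,\mathrm{sign}\,F_0 .
\end{equation}

\subsection{Unbounded lift in the general case}
\begin{proposition}\label{lift1}
In the general case there is $W\ge1$ on $\cH_0$, commuting with $F$ and the grading, such that $N_W(\lambda)\le e^{C\lambda}$ and $u,[FW,u]\in\OP^0(W)$ for $u\in\cG$.
\end{proposition}

\begin{proof}
Let $L_n$ be spanned by the eigenvectors of the operators $|[F,u]|$, $u\in\cG$, with eigenvalue greater than $1/n$, and by the $n$-th vector of a fixed orthonormal basis. By Proposition~\ref{est} and (\ref{sign}), $\dim L_n\le e^{Cn}$.

Put $\mathcal K_0=0$. Let $\mathcal K_n$ be the smallest subspace invariant under $F$ and the grading which contains $\mathcal K_{n-1}$, $\cG\mathcal K_{n-1}$ and $L_n$. Then
$$\dim\mathcal K_n\le4\big((|\cG|+1)\dim\mathcal K_{n-1}+e^{Cn}\big),$$
so these dimensions grow at most exponentially. Let $W=n$ on $\mathcal K_n\ominus\mathcal K_{n-1}$.

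Since $\cG=\cG^*$, each $u\in\cG$ is block tridiagonal. So is $[F,u]$, and its norm on $\mathcal K_n^\perp$ is at most $1/n$. Hence $[FW,u]=F[W,u]+[F,u]W$ is bounded and tridiagonal. Every bounded tridiagonal operator lies in $\OP^0(W)$.
\end{proof}

\subsection{Unbounded lift in the polynomial case}
The number of words may be exponential even when $\Lambda$ is bounded, so the preceding argument cannot give a polynomial estimate. We use a filtration of phase space instead.

\begin{proposition}\label{lift2}
In the polynomial case there is $W\ge1$ on $\cH_0$, commuting with $F$ and the grading, such that $N_W(\lambda)=O(\lambda^C)$, $FW$ is hypoelliptic, and $u,[FW,u]\in\OP^0(W)$ for $u\in\cG$.
\end{proposition}

\begin{proof}
\emph{Step 1: cutoffs.} For large $n$ let $\Phi_n$ be given by (\ref{Phi}), with data independent of $t$:
$$\bar g=\bar g_n,\qquad R=C_1\log n,\qquad K=n^{C_2},\qquad h=K^{-A}.$$
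First choose $C_1$ so that $d(g,\bar g_n(y))\le R/2$ whenever $\|g^{\pm1}\|\le n$. Then choose $C_2\ge2$ so that (\ref{data}) holds. For large $n$ we have
\begin{equation}\label{core}
|\Phi_n|\le1\quad\text{on }Y_n\times\{|h\zeta|\le n^{-2}\}.
\end{equation}

Let $P\ge2$ be an integer, to be fixed below, and let $N_k=2^{P^k}$. For $N_k\le j<N_{k+1}$ put $N=N_{k+1}$ and $n=n(j)=N^P$. Thus $j^P\le n\le j^{P^2}$. Let $\theta:\R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. For large $j$ define
$$b_j=\theta(|t|-4j)\;\theta\big(N(|\Phi_n|-1)-3j\big),\qquad E_j=\Op(b_j).$$
The symbol $b_j$ is supported in $\{|\Phi_n|\le4\}$ and is of type $(K^{C_0},h)$. So the $E_j$ are self-adjoint and uniformly bounded, and
\begin{equation}\label{size}
\|E_j\|_2\le j^C,\qquad\|\partial_y^\alpha E_j\|\le C_\alpha j^{C(|\alpha|+1)}.
\end{equation}

Let $\psi$ run over unit vectors, let $u\in\cG\cup\{1\}$, and let $Q$ be as in Proposition~\ref{est}. The supports and derivatives of our kernels have polynomial bounds. Hence there is $C_3$, independent of $P$, such that for large $j$
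\begin{itemize}
\item $uE_j\psi$ is $n(j)^{C_3}$-tame;
\item $\Op(a)1_{t\le5j}\psi$ and $Q1_{t\le5j}\psi$ are $j^{C_3}$-tame.
\end{itemize}
Fix $P\ge C_3$. By (\ref{core}) and Lemma~\ref{calc}(4),
\begin{equation}\label{tame}
(1-E_j)\psi_j=O(j^{-\infty})\quad\text{if $\psi_j$ is $n(j)$-tame and supported in }\{|t|\le4j\}.
\end{equation}

\emph{Step 2: nesting.} We claim that
\begin{align}
(1-E_{j+1})\,u\,E_j&=O(j^{-\infty}),\qquad u\in\cG\cup\{1,F_0\},\label{nest}\\
(1-E_j)\,Q&=O(1/j).\label{tail}
\end{align}
Let $u\in\cG\cup\{1\}$, and suppose first that $n(j+1)=n(j)$. By Lemma~\ref{inv}, $\hat s$ changes $N|\Phi_n|$ by at most $CN/n\le1$ at the points which matter. So $b_{j+1}=1$ on $\supp b_j$ and on $\supp(\chi_ss^*b_j)$, and Lemma~\ref{calc}(3) applies. Otherwise $n(j+1)=n(j)^P$. Then $uE_j\psi$ is $n(j+1)$-tame and supported in $\{|t|\le4j+2\}$, and (\ref{tame}) applies.

For $u=F_0$, note that $c(e)$ commutes with $E_j$, while (\ref{tame}) with index $j+1$ applies to $\Op(a)E_j\psi$. For (\ref{tail}), write $Q=Q1_{t\le j}+Q1_{t>j}$. Use (\ref{tame}) for the first term and Proposition~\ref{est} for the second.

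\emph{Step 3: projections.} Let $P_j=1_{[1/2,\infty)}(E_j)$. Its rank is at most $4\|E_j\|_2^2$. The operators $P_j$ and $1-P_j$ are obtained from $E_j$ and $1-E_j$ by multiplication with functions of $E_j$ bounded by $2$. So (\ref{nest}) and (\ref{tail}) remain true with $P_j$ in place of $E_j$.

In particular $(1-P_{j+1})P_j=O(j^{-\infty})$. Hence, for large $j$, there are unitaries $v_j=1+O(j^{-\infty})$, commuting with the grading, with $v_jP_jv_j^*\le P_{j+1}$. Put
$$V_j=\lim_{l\to\infty}v_l\cdots v_j,\qquad\Pi_j=V_jP_jV_j^*,$$
and $\Pi_j=0$ for the remaining small $j$. The projections $\Pi_j$ increase, and $\Pi_j-P_j=O(j^{-\infty})$. By (\ref{tame}), $(1-\Pi_j)\psi=O(j^{-\infty})$ for $\psi\in C_c^\infty(Y,\Sigma)$. Therefore
$$W_0=\sum_jj\,(\Pi_j-\Pi_{j-1})$$
is self-adjoint with polynomial counting function, and $C_c^\infty(Y,\Sigma)\subset\bigcap_k\Dom W_0^k$.

By (\ref{nest}), each element of $\cG\cup\{F_0\}$ is the sum of a bounded block tridiagonal operator and one with rapidly decreasing blocks. So it lies in $\OP^0(W_0)$. The operators $Q$ have the same form with five diagonals, and (\ref{tail}) gives $Q\in\OP^{-1}(W_0)$.

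\emph{Step 4: the operator $W$.} Extend $W_0$ by $1$ on the extra summand of $\cH_0$. A vector in $\ker F_0$ is fixed by $(1-F_0^2)^k\in\OP^{-k}$, so it is smooth for $W_0$. By (\ref{sign}) and holomorphic functional calculus, $F-F_0\in\OP^{-1}$. Hence $F\in\OP^0$ and $[F,u]\in\OP^{-1}$. Put
$$W=\tfrac12(W_0+FW_0F)=W_0+\tfrac12F[W_0,F].$$
This operator commutes with $F$ and differs from $W_0$ by an element of $\OP^0(W_0)$. So it has polynomial counting function and the same smooth vectors as $W_0$, and $\OP^0(W_0)\subset\OP^0(W)$. Moreover $[FW,u]=F[W,u]+[F,u]W\in\OP^0(W_0)$.

\emph{Step 5: hypoellipticity.} Let $\psi\in L^2(Y,\Sigma)$ be smooth for $W$. Then $(1-P_j)\psi=O(j^{-\infty})$, and so $(1-E_{j+1})\psi=O(j^{-\infty})$ by (\ref{nest}). Let $\psi_{>\lambda}$ be the part of $\psi$ with frequencies in $y$ greater than $\lambda$. By (\ref{size}), for every $l$,
$$\|\psi_{>\lambda}\|\le C_l\big(j^{-l}+\lambda^{-l}j^{C(l+1)}\big).$$
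Taking $j\sim\lambda^{1/(2C)}$ shows that $\psi\in C^\infty(\T^q,L^2(X\times\R,\Sigma))$. So the densities $(\psi(y),\psi'(y))$ are smooth. They have no common zero, because all elements of $C_c^\infty(Y,\Sigma)$ are smooth vectors.
\end{proof}

\subsection{A lower bound for the spectral volume}
In this section $(\cA,\cH,D)$ is any fundamental triple. We work in a box $U$ of the atlas and write $f$ for $f_U$. Put $R_L=(1+D^2/L^2)^{-1/2}$.

Fix a smooth matrix function $\beta$, compactly supported in the open unit ball of $\R^q$, and a constant matrix $\beta_\infty$, such that $\beta_\infty+\beta$ represents the Bott class. For even $q$ this function is a projection. For odd $q$ it is unitary and $\beta_\infty=1$. In both cases $\|\beta\|\le2$.

\begin{lemma}\label{index}
Let $\phi$ be a diffeomorphism of an open set $O\subset I^q$ onto the unit ball, and $b=\beta\circ\phi$. If $L>0$ and $L\ge2\|[D,b]\|$, then $\|1_OR_L\|\ge1/4$.
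\end{lemma}

\begin{proof}
Let $F_L=L^{-1}DR_L$. The derivative of $x(1+x^2)^{-1/2}$ is the Fourier transform of a probability measure. Hence $\|[F_L,b]\|\le\|[D,b]\|/L\le1/2$. Let functions act by zero on the second summand of $\cH\oplus\cH$. The self-adjoint involution
$$\tilde F=\begin{pmatrix}F_L&R_L\\R_L&-F_L\end{pmatrix}$$
represents the class of $D$, so it pairs nontrivially with $m=\beta_\infty+b$.

For even $q$ this gives a unit vector $\psi=m\psi$ with $m\tilde F\psi=0$. For odd $q$ it gives a unit eigenvector of $\tilde F$ which $m$ maps into the opposite eigenspace. In either case $\|[\tilde F,b]\|\ge1$. On the other hand, $b=1_Ob=b1_O$ gives $\|[\tilde F,b]\|\le1/2+2\|1_OR_L\|$.
\end{proof}

Let $T_1$ be an open neighbourhood of $T_0$ with compact closure in $T$. For $y\in T_1$, let $\Lambda_\infty(y)$ be the supremum of $\|d\gamma(y)\|$ over the holonomy germs $\gamma$ at $y$ with $\gamma(y)\in T_1$. This function is lower semicontinuous. On each cube fix real compactly supported smooth functions $X_1,\dots,X_q$ which equal the coordinates on $T_1$.

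\begin{proposition}\label{volume}
There is $C$ with the following property. If $O\subset T_1$ is open and lies in one cube, and $f\in C_c^\infty(I^q)$ satisfies $|f|\le1$ and $f=1$ on $O$, then
$$\int_O\Lambda_\infty(y)\,dy\le C\,\Vol_D(f).$$
\end{proposition}

\begin{proof}
It suffices to estimate $\int\rho$ for $\rho\in C_c(O)$ with $0\le\rho\le\Lambda_\infty$. For each point where $\rho>0$, and each sufficiently small ball $B$ about it, there are a holonomy map $\gamma:B\to T_1$ and indices $k,l$ with $|\partial_k\gamma_l|\ge\rho/(2q)>0$ on $B$. Replace the coordinate $y_k$ by $\gamma_l(y)$. This gives a diffeomorphism $\phi$ of $B$ onto a set of volume at least $\int_B\rho/(2q)$. By the Vitali theorem we can choose finitely many disjoint balls of this kind with
$$\sum_B\mathrm{vol}\,\phi(B)\ge\frac1{4q}\int\rho .$$

For large $\lambda$, a fixed compact part of $\phi(B)$ contains at least $c_q\lambda^q\,\mathrm{vol}\,\phi(B)$ disjoint balls of radius $1/\lambda$, where $c_q>0$ depends only on $q$. Let $\chi\in C_c^\infty(B)$ take values in $[0,1]$ and equal $1$ on the preimage of this compact part. Put $v=a(\chi,\gamma)$. If $y_*$ is the centre of one of the small balls, Fourier inversion expresses $b=\beta(\lambda(\phi-y_*))$ as
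$$b=\int\hat\beta(\omega)\,e^{-i\lambda\omega\cdot y_*}\ \big(v\,e^{i\lambda\omega_kX_l}\,v^*\big)\prod_{m\ne k}e^{i\lambda\omega_mX_m}\,d\omega .$$
Here $X_l$ is taken in the target box of $\gamma$. Since $\|v\|\le1$,
$$\|[D,b]\|\le C_4\lambda+C\|[D,v]\|,$$
where $C_4>0$ depends only on $\beta$ and on the norms $\|[D,X_m]\|$. The holonomy map enters only through the second term, which does not depend on $\lambda$.

For large $\lambda$, Lemma~\ref{index} therefore applies with $L=4C_4\lambda$ to the preimage $O'$ of each small ball. It gives $\|1_{O'}fR_L\|\ge1/4$. The projections $1_{O'}$ are mutually orthogonal, so the sum of the numbers $\|1_{O'}fR_L\|^{2q}$ is at most the $2q$-th power of the Schatten norm $\|fR_L\|_{2q}$. For $L\ge1$ we have
$$\mu_j(fR_L)\le\min\{1,\ L\mu_j(f(D-i)^{-1})\}.$$
Let $w>\Vol_D(f)$. For some $j_0$ independent of $\lambda$ we obtain
$$4^{-2q}\,\frac{c_q\lambda^q}{4q}\int\rho\ \le\ j_0+\sum_j\min\{1,(L^qw/j)^2\}\ \le\ j_0+2L^qw .$$
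Divide by $\lambda^q$ and let $\lambda\to\infty$.
\end{proof}

\section{Spectral triples of foliations}
\subsection{Proofs of the main theorems}
\begin{proof}[Proof of Theorem~\ref{T1}]
Apply Lemma~\ref{transfer}(2) to the operator $FW$ of Proposition~\ref{lift1}. The degree is nonzero by Proposition~\ref{degree}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
The implication (1)$\Rightarrow$(3) follows in the same way from Proposition~\ref{lift2}, and (3)$\Rightarrow$(2) is trivial.

Assume (2). Give $\cH^\infty$ the norms $\|\psi\|_m=\|(1+|D|)^m\psi\|$. For a word $w$ of length $n$, let $a_w\in\cA$ now denote the product of the elements $a(\chi_s,s)$. These are finitely many contractions in $\OP^0(1+|D|)$. By the Leibniz rule, $\|\delta^k(a_w)\|\le C_k(1+n)^k$. Consider the function on the transversal given by
$$f_w=a_wX_la_w^*.$$
Its norm as an operator for $\|\cdot\|_m$ is at most $C_m(1+n)^m$. Near each point where $w$ is admissible, $f_w$ is the $l$-th coordinate of $w$.

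Let $y_0\in T_0$. Choose $\psi,\psi'\in\cH^\infty$ whose density $\rho_{\psi,\psi'}$ does not vanish on a closed ball $B$ about $y_0$. The linear map $\psi''\mapsto\rho_{\psi'',\psi'}$ from the Fr\'echet space $\cH^\infty$ to $C^1(B)$ has closed graph. So it is bounded by some norm $\|\cdot\|_m$. For $\psi''=f_w\psi$ this gives
$$\|f_w\,\rho_{\psi,\psi'}\|_{C^1(B)}\le C(1+n)^m .$$
Hence $\|dw(y)\|\le C(1+n)^m$ whenever $w$ is admissible at $y\in B$. Finitely many such balls cover $T_0$. By Section~\ref{red}, $\Lambda$ grows polynomially.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
On the normal bundle put $\|v\|_\infty=\sup_\gamma|dh_\gamma v|$, where $\gamma$ runs over the leafwise paths starting at the base point of $v$. This function is Borel and holonomy invariant. On $\supp\varrho_i$ it satisfies $|v|\le\|v\|_\infty\le C\Lambda_\infty(y)|v|$. Wherever it is a finite norm, (\ref{BL}) turns it into an invariant metric. Part (1) now follows from Proposition~\ref{volume}.

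Under the Weyl bound, Proposition~\ref{volume} bounds the averages of $\Lambda_\infty$ over small balls centred in $T_0$, uniformly. By lower semicontinuity $\Lambda_\infty$ is bounded on $T_0$, so $\Lambda$ is bounded. If $\Lambda$ is bounded, the metric just constructed is uniformly equivalent to a smooth one. Conversely, such a metric clearly bounds $\Lambda$.

It remains to construct a triple from such a metric. Use it on a compact neighbourhood in $T$ of the sets $\supp\chi_s$, and use the flat metric on the rest of $\T^q$. Let $D_0$ be the signature operator of this $L^\infty$ metric. It is $d+d^*$ on square integrable forms, graded by the Hodge involution for even $q$ and restricted to its $+1$ eigenspace for odd $q$. By Teleman and Hilsum \cite{Te,Hi1,Hi2}, $D_0$ is self-adjoint with compact resolvent, and its $K$-homology class does not depend on the metric. So its degree is $\pm2^{[q/2]}$.

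Let $U_s$ be the pull-back of forms. The elements of $\cG$ commute with the Hodge involution and have bounded commutators with $d$. Since $\cG=\cG^*$, they also have bounded commutators with $d^*$. By Lemma~\ref{transfer}(1), it only remains to check the Weyl bound for $D_0$.

Let $|f|\le1$ be supported in a ball of small radius $r$. Let $\chi$ equal $1$ on this ball and be supported in the doubled ball. Copy the doubled ball, with its metric, into a flat torus of side $8r$, and let $D_r$ be the signature operator there.

The absolute values of the nonzero eigenvalues of $d+d^*$ are the reciprocals of the singular values of $d^{-1}:\mathrm{Ran}\,d\to L^2/\ker d$. Passing to the flat metric changes these by bounded factors, and it does not change the dimension of the kernel. Hence $\limsup j\,\mu_j((D_r-i)^{-1})^q\le Cr^q$. Finally,
$$f(D_0-i)^{-1}=f(D_r-i)^{-1}\big(\chi+[D_0,\chi](D_0-i)^{-1}\big).$$
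The last factor is a contraction plus a compact operator. Therefore $\Vol_{D_0}(f)\le Cr^q$.
\end{proof}

\subsection{Geometric examples}
\begin{example}
The suspension of a parabolic M\"obius transformation of the circle has $\Lambda(\ell)\asymp\ell^2$. For the orbits of a connected $\mathrm{Ad}$-unipotent subgroup of a Lie group on a compact quotient by a lattice, the linear holonomy is induced by the adjoint action, and $\Lambda$ is again polynomial. Horocycle foliations are of this kind. By Theorem~\ref{T2}, all these foliations have regular finite-dimensional fundamental triples. For the parabolic suspension and the horocycle foliation, Theorem~\ref{T3} shows that no fundamental triple obeys the Weyl bound.
\end{example}

\begin{example}
Suppose that some leaf has a loop whose linear holonomy has an eigenvalue off the unit circle. Then $\Lambda$ grows exponentially. By Theorem~\ref{T2} there is no regular hypoelliptic triple over $C_c^\infty(G)$, on any Hilbert space. For such foliations the change of algebra in \cite{CM} cannot be avoided, if both properties are to be kept. Theorem~\ref{T1} still applies.
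\end{example}

\begin{example}\label{pingpong}
Suppose that two holonomy maps $\gamma_0,\gamma_1$ send a closed transversal ball $B$ onto disjoint subsets of its interior. This happens in every codimension: map a surface group onto a Schottky group acting on $S^q$, and suspend.

Take any fundamental triple with compact resolvent, and a unit vector $\psi\in\Dom D$ supported in $B$. Put $v_i=a(\chi,\gamma_i)^*$, where $0\le\chi\le1$ and $\chi=1$ on $B$. The $2^n$ vectors $v_{i_1}\cdots v_{i_n}\psi$ have norm one and disjoint supports. Their images under $D$ have norm at most $Cn$. Hence $N_D(2Cn)\ge\frac34\,2^n$. This is the growth argument of \cite{Co89,Vo}, and it shows that the order of growth in Theorem~\ref{T1} is optimal.
\end{example}

\subsection{Concluding remarks}
1. In the general case the operator $F$ of Section~\ref{module} depends only on $q$. The proof of Proposition~\ref{est} gives $\mu_j([F,fU_s])=O(1/\log j)$ for every orientation preserving local diffeomorphism $s$ of $\T^q$ and every $f\in C_c^\infty(\Dom s)$. So one Fredholm module serves all foliations of codimension $q$, as the Hilbert transform does for $q=1$. Only $|D|$ depends on the foliation.

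2. Several questions are not settled here. We have computed the degree of our triples, but we have not proved that their $K$-homology class is that of \cite{HS}. We do not know whether the triple of Theorem~\ref{T2} can be chosen with discrete dimension spectrum, and we have not determined its least possible dimension. Finally, the necessity of polynomial growth uses regularity and hypoellipticity. We do not characterize the foliations which have a finite-dimensional fundamental triple without these properties.

\begin{thebibliography}{99}
\bibitem{AS} Atiyah, M.F., Singer, I.M.: The index of elliptic operators I. Ann. of Math. {\bf 87}, 484--530 (1968).
\bibitem{BMR} Bellissard, J., Marcolli, M., Reihani, K.: Dynamical systems on spectral metric spaces. arXiv:1008.4617.
\bibitem{Bh} Bhatia, R.: Positive definite matrices. Princeton Univ. Press 2007.
\bibitem{Co86} Connes, A.: Cyclic cohomology and the transverse fundamental class of a foliation. In: Geometric methods in operator algebras (Kyoto, 1983), Pitman Res. Notes Math. 123, 52--144 (1986).
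\bibitem{Co89} Connes, A.: Compact metric spaces, Fredholm modules, and hyperfiniteness. Ergodic Theory Dynam. Systems {\bf 9}, 207--220 (1989).
\bibitem{Co94} Connes, A.: Noncommutative geometry. Academic Press 1994.
\bibitem{CH} Connes, A., Higson, N.: D\'eformations, morphismes asymptotiques et $K$-th\'eorie bivariante. C. R. Acad. Sci. Paris {\bf 311}, 101--106 (1990).
\bibitem{CM} Connes, A., Moscovici, H.: The local index formula in noncommutative geometry. Geom. Funct. Anal. {\bf 5}, 174--243 (1995).
\bibitem{CM3} Connes, A., Moscovici, H.: Type III and spectral triples. arXiv:math/0609703.
\bibitem{DWW} Dadarlat, M., Willett, R., Wu, J.: Localization $C^*$-algebras and $K$-theoretic duality. Ann. K-Theory {\bf 3}, 615--630 (2018).
\bibitem{DGL} Deeley, R.J., Goffeng, M., Lorenzo, L.: Finite-summability in the noncommutative geometry of crossed products. arXiv:2611.19583.
\bibitem{DG} Dyatlov, S., Guillarmou, C.: Microlocal limits of plane waves and Eisenstein functions. Ann. Sci. \'Ec. Norm. Sup\'er. {\bf 47}, 371--448 (2014).
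\bibitem{FGM} Fries, M., Goffeng, M., Masters, A.: Parabolic noncommutative geometry. arXiv:2503.12938.
\bibitem{Hi1} Hilsum, M.: Signature operator on Lipschitz manifolds and unbounded Kasparov bimodules. In: Lecture Notes in Math. 1132, 254--288. Springer 1985.
\bibitem{Hi2} Hilsum, M.: Fonctorialit\'e en $K$-th\'eorie bivariante pour les vari\'et\'es lipschitziennes. K-Theory {\bf 3}, 401--440 (1989).
\bibitem{HS} Hilsum, M., Skandalis, G.: Morphismes $K$-orient\'es d'espaces de feuilles et fonctorialit\'e en th\'eorie de Kasparov. Ann. Sci. \'Ec. Norm. Sup\'er. {\bf 20}, 325--390 (1987).
\bibitem{Ka} Kasparov, G.G.: Equivariant $KK$-theory and the Novikov conjecture. Invent. Math. {\bf 91}, 147--201 (1988).
\bibitem{Ko} Kordyukov, Yu.A.: Noncommutative spectral geometry of Riemannian foliations. Manuscripta Math. {\bf 94}, 45--73 (1997).
\bibitem{Liu} Liu, W.: Construction of transverse metrics from transversely elliptic operators on foliated manifolds. arXiv:2611.07903.
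\bibitem{MT} Matveev, V.S., Troyanov, M.: The Binet--Legendre metric in Finsler geometry. Geom. Topol. {\bf 16}, 2135--2170 (2012).
\bibitem{Mo} Moscovici, H.: Eigenvalue inequalities and Poincar\'e duality in noncommutative geometry. Comm. Math. Phys. {\bf 184}, 619--628 (1997).
\bibitem{Te} Teleman, N.: The index of signature operators on Lipschitz manifolds. Publ. Math. IH\'ES {\bf 58}, 39--78 (1983).
\bibitem{VW} Vafa, C., Witten, E.: Eigenvalue inequalities for fermions in gauge theories. Comm. Math. Phys. {\bf 95}, 257--276 (1984).
\bibitem{Vo} Voiculescu, D.: On the existence of quasicentral approximate units relative to normed ideals I. J. Funct. Anal. {\bf 91}, 1--36 (1990).
\bibitem{Zw} Zworski, M.: Semiclassical analysis. Graduate Studies in Math. 138. Amer. Math. Soc. 2012.
\end{thebibliography}
\end{document}
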